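\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\paper[Rigidity of time-reversible triangular maps]
{Rigidity of the invariant densities of time-reversible triangular maps of the square}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We determine which non-linear baker maps with product branches preserve an absolutely continuous probability measure. Up to a change of each coordinate, the branches must be M\"obius maps and the density must be proportional to $(1+\kappa xy)^{-2}$. The result covers branches with absolutely continuous derivatives, intermittent fixed points and cusps, as well as countably many branches under R\'enyi's condition. It fails for derivatives of bounded variation, even if they are also H\"older continuous with exponent arbitrarily close to one. This corrects the absolute continuity theorem of Basios, Forti and Gilbert, and extends their criterion for product densities, the case $\kappa=0$, to a classification of all densities. The natural measure of their cusp map is singular for every parameter $0<a\le1$, and its phase-space contraction rate is $16a^6/70875+O(a^7)$.
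\end{abstract}

\maketitle

A chaotic system which is symmetric under time reversal may have a stationary state with a density, or it may contract phase-space volumes on average and settle on a singular measure. Deciding between the two is a basic problem in the statistical theory of dynamical systems. For transitive Anosov diffeomorphisms, Liv\v{s}ic and Sinai showed that a density exists exactly when the Jacobian has modulus one along every periodic orbit \cite{LS}. For Gibbs states, the corresponding question is whether the entropy production vanishes \cite{CR,LM}. Such criteria do not by themselves tell us which smooth maps satisfy them.

Basios, Forti and Gilbert \cite{BFG} considered this problem for maps of the square which expand one variable by a map $f$ of the interval and contract the other by the inverse branches of $f$. They showed that the invariant density factorises exactly when the map is conjugated, coordinate by coordinate, to an area-preserving one. Their theorem 1 further states that a density exists for every anti-symmetric, piecewise $C^2$ expanding map $f$ with two branches. Its proof, however, attributes a density to the natural measure at the outset, and we shall see that the statement is false in general.

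Densities which do not factorise nevertheless exist. The classical example is the continued fraction map, whose extension to the square has a density proportional to $(1+xy)^{-2}$ \cite{NIT}. The same kernel underlies Schweiger's dual algorithms \cite{S06,S26} and the planar extensions of Arnoux and Schmidt \cite{AS}. In these works the branches are M\"obius maps by assumption.

Our main result is the converse: whenever a density exists, there are coordinates in which the branches are M\"obius maps and the density is a multiple of $(1+\kappa xy)^{-2}$. In the class of \cite{BFG}, this leaves exactly one smooth conjugacy class for each value of the slope $f'(0)$. All the other maps have singular natural measures.

The guiding idea comes from the rigidity theory of Anosov systems with smooth foliations, due to Avez \cite{Av}, Ghys \cite{Gh}, Hurder and Katok \cite{HK}, and Pinto and Rand \cite{PR}. An invariant area and two invariant foliations define a Lorentz metric, whose curvature is invariant and hence constant. Those theorems do not apply to our maps, which are discontinuous and need not be uniformly hyperbolic. Moreover, our densities are at first only continuous, so that the curvature is not defined. We recover it from a fixed point of the one-dimensional Perron--Frobenius operator, built from the behaviour of the density at two edges of the square.

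Section \ref{sec.maps} introduces the maps. In section \ref{sec.dens} we show that every invariant density solves an integrated form of Liouville's equation, from which the classification follows in section \ref{sec.conj}. Section \ref{sec.bv} shows that absolute continuity of the derivatives cannot be weakened to bounded variation. Section \ref{sec.cusp} treats the cusp maps.

\section{Triangular maps with full branches\label{sec.maps}}

Let $i$ range over a finite or countable alphabet with at least two letters. A \emph{system of branches} is a family of continuous maps $g_i:[0,1]\to[0,1]$, of class $C^1$ with non-vanishing derivatives on $(0,1)$, whose images have disjoint interiors and total length one. They are the inverse branches of a map $f$ of the interval.

Let $(h_i)$ be a second system, such that $h_i$ and $g_i$ have the same orientation $\epsilon_i=\pm1$. We study the map of the square defined almost everywhere by
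\begin{equation}
F(g_i(x),y)=(x,h_i(y)).
\label{F}
\end{equation}
When $h_i=g_i$, exchanging $x$ and $y$ conjugates $F$ to its inverse, and we call $F$ time-reversible.

For a word $w=w_1\dots w_n$, put $g_w=g_{w_1}\circ\dots\circ g_{w_n}$ and, in the opposite order, $h_w=h_{w_n}\circ\dots\circ h_{w_1}$. Then $F^n(g_w(x),y)=(x,h_w(y))$. The images of $g_w$ and $h_w$ are denoted by $I_w$ and $J_w$. We assume throughout that
\begin{itemize}
\item[(H1)] the lengths of $I_w$ and $J_w$ tend to zero uniformly as $n\to\infty$;
\item[(H2)] the functions $\log|g_w'|$ and $\log|h_w'|$, with $w$ ranging over all words, are equicontinuous on compact subsets of $(0,1)$.
\end{itemize}
By the usual distortion estimate, both hold for finitely many contractions with non-vanishing H\"older derivatives on $[0,1]$. Since (H2) leaves out the end points, it also allows intermittency and cusps.

The classification concerns two types of maps.

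\emph{Type A.} The letters are $0,\dots,\ell$, all branches are increasing, and both the $I_i$ and the $J_i$ are numbered from left to right. Moreover
\begin{equation}
g_0'(x)=(1-x)^\beta e^{r_0(x)},\qquad g_\ell'(x)=x^\alpha e^{r_\ell(x)},
\label{typeA}
\end{equation}
where $\alpha,\beta>-1$ and $r_0,r_\ell$ are absolutely continuous on $[0,1]$. Nothing more is asked of the other $g_i$ or of the $h_i$.

\emph{Type B.} The functions in (H2) have a common Lipschitz constant on $(0,1)$. This is R\'enyi's condition in its Lipschitz form. The number, order and orientations of the branches are arbitrary.

The maps of \cite[theorem 1]{BFG}, which we call \emph{standard}, are of both types. They are time-reversible with two branches, and
\begin{equation}
g_0(0)=0,\quad g_0(1)=1/2,\quad 0<g_0'<1,\quad g_1(x)=1-g_0(1-x),
\label{standard}
\end{equation}
with $g_0$ of class $C^2$ on $[0,1]$.

The Perron--Frobenius operator of $f$ is $Pu=\sum_i|g_i'|\,u\circ g_i$. If it fixes a probability density $\zeta$, then $F$ has exactly one invariant probability measure $\mu$ whose first marginal is $\zeta\dd x$. It is given by
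\begin{equation}
\mu(T\times J_w)=\int_{g_w(T)}\zeta\dd x
\label{mu}
\end{equation}
for intervals $T$. This is the natural extension of $\zeta\dd x$, and we call it the natural measure of $F$. Its absolutely continuous part is invariant, because $F$ maps absolutely continuous measures to absolutely continuous ones. Thus $\mu$ is singular unless $F$ has an invariant probability density $\rho$. The invariance of $\rho$ reads
\begin{equation}
\rho(g_w(x),y)\,|g_w'(x)|=\rho(x,h_w(y))\,|h_w'(y)|,
\label{inv}
\end{equation}
and it suffices to check this on single letters.

\section{Invariant densities\label{sec.dens}}

We first show that integrable solutions of (\ref{inv}) are continuous. Let
\[
\delta_g(x,x')=\sup_w\big|\log|g_w'(x)|-\log|g_w'(x')|\big|,
\]
and define $\delta_h$ likewise. By (H2), these are finite and continuous pseudo-metrics on $(0,1)$.

\begin{lemma}\label{lem.cont}
(i) If $P$ fixes a probability density $\zeta$, then $\zeta$ has a positive version on $(0,1)$ with $|\log\zeta(x)-\log\zeta(x')|\le\delta_g(x,x')$. Its multiples are the only integrable fixed points of $P$, and $\zeta\dd x$ is ergodic.

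(ii) An invariant probability density $\rho$ of $F$ has a positive version on the open square, whose logarithm $W$ satisfies
\begin{equation}
|W(x,y)-W(x',y')|\le\delta_g(x,x')+\delta_h(y,y').
\label{modulus}
\end{equation}
\end{lemma}

Let $u\ge0$ be an integrable fixed point of $P$, and let $u_n$ be obtained by averaging $u$ over the intervals $I_w$ with $w$ of length $n$. By (H1), $u_n\to u$ in $L^1$. Since $P$ does not increase the $L^1$ norm, $P^nu_n\to u$ as well. Now $P^nu_n$ is a combination of the $|g_w'|$ with non-negative coefficients. Passing to a subsequence which converges almost everywhere, we obtain
\[
u(x)\le e^{\delta_g(x,x')}u(x')
\]
for $x,x'$ in a set of full measure. Hence $u$ either vanishes or has a positive version as in (i).

The positive and negative parts of a real integrable fixed point are fixed too, because $Pu^\pm\ge u^\pm$ with equal integrals. One of them must therefore vanish. A fixed point with zero integral is thus zero, which gives uniqueness. Ergodicity follows on multiplying $\zeta$ by the indicator of an invariant set.

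For (ii), average $\rho$ in the same way in its first variable, to get $\rho_n\to\rho$ in $L^1$. The image of $\rho_n$ under $F^n$ also tends to $\rho$. Its value at $(x,h_w(y))$ is $\rho_n(g_w(x),y)|g_w'(x)|/|h_w'(y)|$, which is a multiple of $|g_w'(x)|$ on each horizontal line. Hence $\rho(x,y)\le e^{\delta_g(x,x')}\rho(x',y)$ almost everywhere. Equation (\ref{inv}) is symmetric in the two systems, so the analogous bound holds in $y$. Together these bounds show that $\rho>0$ almost everywhere and that (\ref{modulus}) holds for almost every pair of points. It then holds for all pairs of Lebesgue points of $W$, and extends by continuity.
\qed

In particular $\rho$ is unique, it is the density of $\mu$, and (\ref{inv}) holds at every point of the open square. The next lemma is the main step.

\begin{lemma}\label{lem.curv}
Let $F$ be of type A or B, with an invariant probability density $\rho$, and let $M(x,y)=\mu([0,x]\times[0,y])$. There is a constant $K$ such that $\log\rho-KM$ is the sum of a function of $x$ and a function of $y$.
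\end{lemma}

Set $V_y(x)=W(x,y)-W(1/2,y)$, and write $u\simeq v$ when two functions of $x\in(0,1)$ differ by a constant. Equation (\ref{inv}) gives
\begin{equation}
V_{h_w(y)}\simeq V_y\circ g_w+\log|g_w'|.
\label{V}
\end{equation}

\emph{Values at the edges.} We claim that $V_y$ converges locally uniformly as $y\to0$ and as $y\to1$. For type B this is clear, since $W$ is Lipschitz by (\ref{modulus}). For type A, take $w=0^ki$ with $k\ge0$ and $i\ne0$. The point $h_w(0)=h_i(0)$ lies in $(0,1)$. By (\ref{V}), $V_y(x)-V_y(x')$ therefore converges as $y\to0$ whenever $x,x'$ are interior to $I_w$. Finitely many of these intervals cover any compact subinterval of $(0,1)$, and the $V_y$ are equicontinuous there. This proves the claim at $y=0$, and the case $y=1$ is symmetric.

Relation (\ref{V}) now holds for all $y\in[0,1]$. The function $U=V_1-V_0$ thus satisfies
\begin{equation}
U\circ g_w\simeq V_{h_w(1)}-V_{h_w(0)}.
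\label{U}
\end{equation}
Let $\zeta$ be the first marginal of $\rho$. We will prove that $U$ is locally absolutely continuous and that, for some constant $K$,
\begin{equation}
U'=K\zeta.
\label{key}
\end{equation}

\emph{Type B.} Here $U$ is Lipschitz. For fixed $x<x'$, so is the function $y\mapsto V_y(x')-V_y(x)$. Its increment over $[0,1]$ is therefore the sum of its increments over the $J_i$. By (\ref{U}),
\[
U(x')-U(x)=\sum_i\epsilon_i\big[U(g_i(x'))-U(g_i(x))\big]=\int_x^{x'}PU'.
\]
Thus $PU'=U'$, and lemma \ref{lem.cont} gives (\ref{key}).

\emph{Type A: regularity of $U$.} Let $g_0^n$ denote the $n$th iterate of $g_0$, and set $E_n=\log(g_\ell\circ g_0^n)'$. Taking $w=\ell0^n$ and $y=1$ in (\ref{V}), we find
\begin{equation}
V_{h_0^n(1)}\simeq V_1\circ g_\ell\circ g_0^n+E_n.
\label{En}
\end{equation}
As $n\to\infty$, $h_0^n(1)\to0$, while $g_\ell\circ g_0^n$ converges uniformly to the interior point $g_\ell(0)$. Hence $E_n-E_n(1/2)\to V_0$.

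Fix $T=[t,t']\subset(0,1)$. By (\ref{typeA}),
\[
E_n=r_\ell\circ g_0^n+\sum_{k<n}\log g_0'\circ g_0^k+\alpha\log g_0^n.
\]
We show that the derivatives of each of the three terms form a relatively compact sequence in $L^1(T)$. The variation of the first term on $T$ tends to zero. For the second, choose $m$ with $g_0^m(t')<t$. Each point belongs to at most $m$ of the intervals $g_0^k(T)$, and these lie in $[0,t']$, where $\log g_0'$ is absolutely continuous. The series of derivatives therefore converges in $L^1(T)$. For the third, (H2) gives, for $x\in T$,
\[
g_0^n(x)\ge\int_{t/2}^t(g_0^n)'\ge C^{-1}(g_0^n)'(x),
\]
with $C$ independent of $n$. Thus $v_n=(\log g_0^n)'$ lies in $(0,C]$. It follows that the functions $\log v_n=\log(g_0^n)'-\log g_0^n$, and hence the $v_n$, are equicontinuous on $T$. The Arzel\`a--Ascoli theorem applies.

Every limit point of $E_n'$ in $L^1(T)$ has $V_0$ as a primitive. So $V_0$ is absolutely continuous on $T$, and $E_n'\to V_0'$ in $L^1(T)$. By symmetry, $V_1$ is locally absolutely continuous too, and so is $U$. Furthermore, (\ref{U}) and (\ref{En}) give
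\[
U\circ g_0^n\simeq V_1\circ g_\ell\circ g_0^n+(E_n-V_0),
\]
and the variations on $T$ of both terms on the right tend to zero. With the symmetric statement at the other end point, this yields
\begin{equation}
\int_{g_0^n(T)}|U'|\to0,\qquad\int_{g_\ell^n(T)}|U'|\to0.
\label{flux}
\end{equation}

\emph{Type A: identification of $U'$.} Summing (\ref{U}) over the letters gives $U\simeq\sum_iU\circ g_i$, so that $PU'=U'$. We do not yet know that $U'$ is integrable, and this matters: the operator of the doubling map fixes $\cot\pi x$. Estimate (\ref{flux}) excludes such solutions.

Let $u=U'-s\zeta$ with $s$ real, and let $T_n=[g_0^n(1/2),g_\ell^n(1/2)]$. These intervals increase to $(0,1)$, and $g_i(T_n)\subset T_{n+1}$ for every $i$. Since $P|u|\ge|Pu|=|u|$, we get from (\ref{flux})
\[
0\le\int_{T_n}\big(P|u|-|u|\big)\le\int_{T_{n+1}\setminus T_n}|u|\to0.
\]
Hence $P|u|=|Pu|$, so that almost everywhere no cancellation occurs in the sum defining $Pu$. In particular, $u(g_i(x))>0$ implies $u(x)>0$. The set $\{u>0\}$ is thus contained in its preimage under $f$, up to a null set. By ergodicity of the probability measure $\zeta\dd x$, it has measure zero or one. As this holds for every $s$, the ratio $U'/\zeta$ is constant, which is (\ref{key}).

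\emph{Conclusion.} Fix $T=[x,x']\subset(0,1)$, and consider the continuous function
\[
\Gamma(y)=V_y(x')-V_y(x)-K\mu(T\times[0,y]).
\]
By (\ref{U}), (\ref{key}) and (\ref{mu}), it takes the same value at the two ends of every $J_w$. For type A, the $J_w$ of each generation form a finite partition of $[0,1]$, so that $\Gamma$ is constant by (H1). For type B, $\Gamma$ is Lipschitz and $\Gamma'$ has zero average on every $J_w$, so that $\Gamma$ is again constant. Therefore the mixed difference of $W-KM$ over the four corners of any rectangle vanishes, which proves the lemma.
\qed

\section{M\"obius conjugations\label{sec.conj}}

Lemma \ref{lem.curv} is an integrated form of Liouville's equation $\partial_x\partial_y\log\rho=K\rho$. Its solution is classical; for uniform marginals, it is known in statistics as the Frank copula \cite{SS}. We give the short argument needed for continuous densities.

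By a \emph{change of coordinate} we mean an increasing homeomorphism of $[0,1]$ which is a $C^1$ diffeomorphism of $(0,1)$. Formulae at $\kappa=0$ are understood as limits.

\begin{theorem}\label{thm.main}
A map $F$ of type A or B preserves an absolutely continuous probability measure if and only if there are changes of coordinate $\phi,\psi$ and constants $\kappa>-1$, $p_i$, $q_i$, $c_i$ such that
\begin{equation}
\fl\phi\circ g_i\circ\phi^{-1}(\xi)=p_i+\frac{c_i\xi}{1+\kappa q_i\xi},\qquad
\psi\circ h_i\circ\psi^{-1}(\eta)=q_i+\frac{c_i\eta}{1+\kappa p_i\eta}
\label{normal}
\end{equation}
for all $i$. The invariant density is then
\begin{equation}
\rho(x,y)=\frac{\kappa}{\log(1+\kappa)}\,
\frac{\phi'(x)\psi'(y)}{[1+\kappa\phi(x)\psi(y)]^2}.
\label{rho}
\end{equation}
Otherwise the natural measure, whenever it exists, is singular.
\end{theorem}

Suppose that $\rho$ exists. Since $M$ is bounded and $\rho$ is integrable, lemma \ref{lem.curv} gives $\rho=c\,\phi'(x)\psi'(y)e^{KM}$, with $c>0$ and two changes of coordinate $\phi,\psi$. In the variables $\xi=\phi(x)$, $\eta=\psi(y)$, the distribution function satisfies
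\begin{equation}
\widehat M(\xi,\eta)=c\int_0^\xi\!\!\int_0^\eta e^{K\widehat M}.
\label{goursat}
\end{equation}
This equation has at most one bounded solution on a square $[0,r]^2$, because iterating it bounds the difference of two solutions by $C^{n+1}/(n!)^2$ for every $n$. With $\kappa=-cK/2$, the function $(c/\kappa)\log(1+\kappa\xi\eta)$ is a solution as long as $1+\kappa r^2>0$. If $\kappa\le-1$, it becomes unbounded within the unit square, whereas $\widehat M\le1$. Thus $\kappa>-1$ and the two solutions coincide everywhere. The normalisation $\widehat M(1,1)=1$ gives (\ref{rho}).

Let $\widehat g_i,\widehat h_i$ be the conjugated branches. For the density (\ref{rho}), equation (\ref{inv}) becomes
\begin{equation}
\frac{\widehat g_i'(\xi)}{[1+\kappa\widehat g_i(\xi)\eta]^2}
=\frac{\widehat h_i'(\eta)}{[1+\kappa\xi\widehat h_i(\eta)]^2}.
\label{invhat}
\end{equation}
Put $p_i=\widehat g_i(0)$ and $q_i=\widehat h_i(0)$. Letting $\eta\to0$ shows that $\widehat h_i'(\eta)$ has a limit $c_i$, and that $\widehat g_i'(\xi)=c_i(1+\kappa q_i\xi)^{-2}$. Letting $\xi\to0$ then gives $\widehat h_i'(\eta)=c_i(1+\kappa p_i\eta)^{-2}$. Integration yields (\ref{normal}).

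Conversely, (\ref{normal}) implies
\[
[1+\kappa\widehat g_i(\xi)\eta](1+\kappa q_i\xi)
=[1+\kappa\xi\widehat h_i(\eta)](1+\kappa p_i\eta),
\]
since both sides equal $(1+\kappa p_i\eta)(1+\kappa q_i\xi)+\kappa c_i\xi\eta$. This gives (\ref{invhat}). The last assertion was explained after (\ref{mu}).
\qed

The continued fraction map corresponds to $\kappa=1$, $p_i=q_i=1/i$ and $c_i=-1/i^2$. The product densities of \cite{BFG} correspond to $\kappa=0$.

For type A the constants can be listed. We have $p_0=q_0=0$, and we set $p_{\ell+1}=q_{\ell+1}=1$. Adjacent branches meet when
\[
c_i=(p_{i+1}-p_i)(1+\kappa q_i)=(q_{i+1}-q_i)(1+\kappa p_i),
\]
so that $q_i=p_i$ by induction. \emph{A map of type A with an invariant density is therefore time-reversible in suitable coordinates.} If $h_i=g_i$ from the start, then $\phi$ and $\psi$ agree on the end points of all the $I_w$, and hence $\phi=\psi$.

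The conjugation is determined by the one-dimensional density. With $Z(x)=\int_0^x\zeta$ and $\theta=\log(1+\kappa)$, the identity $Z(x)=M(x,1)$ reads
\begin{equation}
\phi=\frac{e^{\theta Z}-1}{e^\theta-1}.
\label{phi}
\end{equation}
Since $\phi\circ g_0=p_1\phi$, the first branch in the coordinate $Z$ has the derivative
\begin{equation}
(Z\circ g_0\circ Z^{-1})'(x)=\frac{p_1e^{\theta x}}{1-p_1+p_1e^{\theta x}}.
\label{logistic}
\end{equation}
Every $\kappa>-1$ and every partition $0<p_1<\dots<p_\ell<1$ occur. Indeed, in the coordinate $Z$, the corresponding branches (\ref{normal}) are analytic on $[0,1]$ with positive derivatives which add up to one. They are therefore contractions and define a map of type A.

The following statement replaces theorem 1 of \cite{BFG}.

\begin{theorem}\label{thm.standard}
Let $F$ be a standard map, and define $b\in\mathbb R$ by $f'(0)=1+e^{-2b}$. Its natural measure is absolutely continuous if and only if $Z$ conjugates $g_0,g_1$ to the standard branches $g_0^*,g_1^*$ given by
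\begin{equation}
(g_0^*)'(x)=1-(g_1^*)'(x)=\frac{1-\tanh[b(2x-1)]}{2}.
\label{tanh}
\end{equation}
In that case the density is (\ref{rho}), with $1+\kappa=(f'(0)-1)^2$ and $\psi=\phi$ given by (\ref{phi}). In all other cases the natural measure is singular.
\end{theorem}

A standard map has an invariant density $\zeta$ on the interval \cite{LY}. By lemma \ref{lem.cont}, $\log\zeta$ is Lipschitz and $\zeta(1-x)=\zeta(x)$. Conjugation by $Z$ thus preserves both the anti-symmetry and the slope at the origin. The conjugated branches have derivatives which add up to one, so both derivatives equal $1/2$ at $x=1/2$. If $\rho$ exists, (\ref{logistic}) is therefore of the form (\ref{tanh}) with $\theta=-4b$, and the slope at the origin identifies $b$. Conversely, (\ref{tanh}) is the two-branch model with $\theta=-4b$ and $p_1/(1-p_1)=e^{2b}$, written in the coordinate $Z$.
\qed

Theorem \ref{thm.main} also excludes intermittency at the end points. For type A, the relation $\phi\circ g_\ell=\widehat g_\ell\circ\phi$ and (\ref{typeA}) give $\phi(x)\sim Cx^{1+\alpha}$ as $x\to0$, with $C>0$. From $\phi\circ g_0=p_1\phi$ we then obtain $g_0'(0)^{1+\alpha}=p_1<1$. \emph{No map of type A with $f'(0)=1$ has an invariant probability density on the square}, even if $f$ has one on the interval.

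\section{Derivatives of bounded variation\label{sec.bv}}

Absolute continuity of the derivatives in (\ref{typeA}) can be replaced neither by bounded variation, nor by H\"older continuity, nor by both together. To show this, we prescribe a singular curvature. We then use the familiar device of obtaining a smooth structure from a Gibbs measure, as in \cite{Ca}.

\begin{theorem}\label{thm.bv}
For every $\gamma<1$ there is an infinite-dimensional family of time-reversible maps satisfying (\ref{standard}), whose branches have monotone and $\gamma$-H\"older derivatives, and which preserve a continuous positive density on the closed square. None of them has the form (\ref{normal}), and no two are conjugated by a change of coordinate.
\end{theorem}

Let $L_i(u)=(u+i)/2$, $i=0,1$, be the branches of the linear baker map. Let $\nu_t$ be its invariant measure for which the binary digits are independent and equal to $1$ with probability $t$. Fix a small $\varepsilon>0$. Let $\nu\ne0$ be any finite positive combination, of mass at most $\varepsilon$, of measures $\nu_t+\nu_{1-t}$ with $1/2<t<1/2+\varepsilon$. Using oriented integrals, set
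\[
N(u,v)=\int_{1/2}^u\int_{1/2}^v\dd\nu,\qquad A_i(u)=N(u,L_i(1/2)).
\]
Then $N$ is continuous and $N(u,v)=N(v,u)=N(1-u,1-v)$. The $A_i$ are monotone, bounded in modulus by $\varepsilon$, and H\"older with exponent $-\log_2(1/2+\varepsilon)$. They satisfy $A_1(1-u)=A_0(u)$.

By invariance of $\nu$, the functions $N(u,L_i(v))$ and $N(L_i(u),v)$ have the same mixed differences over rectangles. Evaluating them on the lines $u=1/2$ and $v=1/2$, we find
\begin{equation}
N(L_i(u),v)+A_i(u)=N(u,L_i(v))+A_i(v).
\label{N}
\end{equation}

The Schauder--Tychonoff theorem provides a probability measure $m$ on $[0,1]$, symmetric about $1/2$, and a constant $\Lambda$, such that $\Lambda m=\sum_i(L_i)_*(e^{A_i}m)$. The weights $e^{A_i}/\Lambda$ lie between $e^{-2\varepsilon}/2$ and $e^{2\varepsilon}/2<1$. The upper bound excludes atoms at $0$ and $1$, and hence at $1/2$. Any other atom would come from a strictly heavier one, so $m$ has no atoms. The lower bound gives mass at least $(e^{-2\varepsilon}/2)^n$ to each dyadic interval of length $2^{-n}$. The distribution function of $m$ is thus a homeomorphism, and its inverse $\tau$ is H\"older with exponent $\log2/(\log2+2\varepsilon)$.

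Define $g_i=h_i=\tau^{-1}\circ L_i\circ\tau$. Then
\[
g_i(x)-g_i(0)=m\big(L_i([0,\tau(x)])\big)=\Lambda^{-1}\int_0^xe^{A_i\circ\tau}.
\]
These branches satisfy (\ref{standard}). Their derivatives are monotone, and $\gamma$-H\"older for $\varepsilon$ small. By (\ref{N}), the density $\rho(x,y)=C\exp N(\tau(x),\tau(y))$ solves (\ref{inv}).

The mixed differences of $\log\rho$ define a measure, whose image under $\tau\times\tau$ is $\nu$. If (\ref{normal}) held, this measure would be a multiple of $\mu$, by (\ref{rho}) and the uniqueness of $\rho$. The first marginal of $\nu$ would then be ergodic for the doubling map, which it is not. Finally, a change of coordinate conjugating two maps of the family respects binary itineraries and carries one density to the other. It leaves the mixed differences of $\log\rho$ unchanged, so the two measures $\nu$ coincide.
\qed

\section{Singular measures of the cusp maps\label{sec.cusp}}

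Let $\lambda_+>0>\lambda_-$ be the Lyapunov exponents of the natural measure. We first record how the known entropy criterion applies to standard maps.

\begin{lemma}\label{lem.lyap}
For a standard map, $\lambda_++\lambda_-\le0$, with equality if and only if $\mu$ is absolutely continuous. Otherwise the second marginal of $\mu$ is singular, of Hausdorff dimension $\lambda_+/|\lambda_-|<1$.
\end{lemma}

The second marginal $\mu_2$ is invariant and ergodic under $f$, which acts on $y$ as a factor of $F^{-1}$. By (\ref{mu}), it has the same entropy as $\zeta\dd x$, namely $\lambda_+$. The identity $g_i'(y)=1/f'(g_i(y))$ and the invariance of $\mu$ give $\int\log f'\dd\mu_2=-\lambda_-$. Now $\zeta\dd x$ is the unique equilibrium state of $-\log f'$, whose pressure is zero \cite{Bo}. Hence $\lambda_+\le-\lambda_-$, with equality exactly when $\mu_2=\zeta\dd y$.

In that case (\ref{mu}) shows that $|I_w|\le C|J_w|$. Bounded distortion then gives $\mu(T\times J_w)\le C'|T||J_w|$, so that $\mu$ is absolutely continuous. Otherwise $\mu_2$, whose dimension is the ratio of its entropy to its Lyapunov exponent \cite{HR}, has dimension less than one. Both $\mu_2$ and $\mu$ are then singular.
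\qed

The anti-symmetric cusp maps of \cite{BFG}, derived from those of \cite{GS}, have the branches
\begin{equation}
g_0(x)=\frac{1+a}{2}x-\frac a2x^2,\qquad g_1(x)=1-g_0(1-x),
\label{cusp}
\end{equation}
with $h_i=g_i$ and $0<a\le1$. Since $g_0'+g_1'=1$, they have $\zeta=1$. They are standard for $a<1$ and intermittent for $a=1$.

\begin{theorem}\label{thm.cusp}
The natural measure of the triangular cusp map is singular for every $0<a\le1$. For $a<1$ we have $\lambda_++\lambda_-<0$, and, as $a\to0$,
\begin{equation}
\lambda_++\lambda_-=-\frac{16}{70875}\,a^6+O(a^7).
\label{rate}
\end{equation}
\end{theorem}

We first check that the map with $a=1$ is of type A. Here $g_0'=1-x$ and $g_1'=x$, so that (\ref{typeA}) holds. Both branches strictly shorten every interval, which gives (H1) by compactness. For (H2), put $t=1-x$ and $Q(x)=2/x+2/(1-x)$. A direct calculation gives
\[
Q-g_0'\,Q\circ g_0-\left|\frac{g_0''}{g_0'}\right|
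=\frac1t\left(1+\frac{2t}{1+t}-\frac{4t^2}{1+t^2}\right)
\ge\frac{1+t-2t}{t}\ge0.
\]
By symmetry, the left-hand side is also non-negative for $g_1$. The chain rule and induction then give $|g_w''/g_w'|\le Q$ for every word, which implies (H2).

Theorem \ref{thm.main} thus applies for all $0<a\le1$, with $Z(x)=x$. If a density existed, (\ref{logistic}) would give $g_0''=\theta g_0'(1-g_0')$. This is impossible, since $g_0''=-a$ is a non-zero constant while $g_0'(1-g_0')$ is not constant. The measure is therefore singular, and lemma \ref{lem.lyap} gives the strict inequality.

To obtain (\ref{rate}), we compare the cusp map with the map (\ref{tanh}) for $b=a$, whose quantities carry a star. Use the variable $s=2x-1$ and the letters $\sigma=\pm1$. The two systems of branches become
\[
\fl G_\sigma(s)=\frac{s+\sigma}{2}+\frac{\sigma a}{4}(s^2-1),\qquad
G_\sigma^*(s)=\frac{s+\sigma}{2}+\frac{\sigma}{2a}\log\frac{\cosh as}{\cosh a}.
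\]
They are analytic in $(a,s)$ and differ by $O(a^3)$.

Code the orbits by sequences $(\sigma_k)\in\{\pm1\}^{\mathbb Z}$, with shift $S$ and reflection $(R\sigma)_k=\sigma_{-k}$. Let $\mathcal H$ be the Banach algebra of Lipschitz functions for the distance $(3/4)^{\min\{|k|:\,\sigma_k\ne\sigma_k'\}}$. The point $z\in[-1,1]$ with itinerary $\sigma_1\sigma_2\dots$ solves $z=G_{\sigma_1}(z\circ S)$. At $a=0$ the solution is $z_0=\sum_{k\ge1}2^{-k}\sigma_k$, and the linearisation $u\mapsto\frac12u\circ S$ has norm at most $2/3$ on $\mathcal H$. By the implicit function theorem, $z$ and $z^*$ are analytic in $a$ near zero with values in $\mathcal H$, and $z-z^*=O(a^3)$. Consequently the potentials
\[
\Phi=\log\frac{1+a\sigma_0z}{2},\qquad
\Phi^*=\log\frac{1+\sigma_0\tanh az^*}{2}
\]
satisfy, in $\mathcal H$,
\begin{equation}
\Phi-\Phi^*=a^3X+O(a^4),\qquad X=\sigma_0z_0^3/3.
\label{X}
\end{equation}

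The measure $\mu$ is the equilibrium state of $\Phi$. Since $y$ has the itinerary $\sigma_{-1}\sigma_{-2}\dots$, we have $\lambda_+=-\int\Phi\dd\mu$ and $\lambda_-=\int\Phi\circ R\dd\mu$. By theorem \ref{thm.standard} and (\ref{inv}), the difference $\Phi^*-\Phi^*\circ R=W^*\circ S-W^*$ is a continuous coboundary.

We use the following properties of the topological pressure $\Pi$ \cite{PP}. It is analytic on $\mathcal H$. Its first and second derivatives in a given direction are the mean and the asymptotic variance of that function in the equilibrium state. It is unchanged by coboundaries and by composition with $R$.

Set $\chi=(\Phi-\Phi^*)-(\Phi-\Phi^*)\circ R$ and $\pi(t)=\Pi(\Phi-t\chi)$. Since $\Phi-\chi$ differs from $\Phi\circ R$ by a coboundary, $\pi(1)=\pi(0)$ and $\pi'(0)=\lambda_++\lambda_-$. Taylor's formula and (\ref{X}) give, for some $t\in(0,1)$,
\begin{equation}
\lambda_++\lambda_-=-\frac12\pi''(t)=-\frac12\Sigma^2a^6+O(a^7),
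\label{taylor}
\end{equation}
where $\Sigma^2$ is the asymptotic variance of $X-X\circ R$ for independent and equiprobable signs.

For this measure, the products of distinct spins are orthonormal. Hence $\Sigma^2$ is obtained by adding the coefficients within each translation class of products, and summing the squares of these totals. Now $X$ consists of terms $\sigma_0\sigma_k$, which cancel against their reflections, and of
\[
2\sum_{j,k,m\ge1}2^{-3j-2k-m}\,\sigma_0\sigma_j\sigma_{j+k}\sigma_{j+k+m}.
\]
Reflection exchanges the gaps $j$ and $m$. Therefore
\begin{eqnarray*}
\Sigma^2&=&4\sum_{j,k,m\ge1}\big(2^{-3j-2k-m}-2^{-j-2k-3m}\big)^2\\
&=&\frac{8}{15}\left(\frac1{63\cdot3}-\frac1{15^2}\right)=\frac{32}{70875}.
\end{eqnarray*}
Substitution in (\ref{taylor}) proves (\ref{rate}).
\qed

By lemma \ref{lem.lyap}, the second marginal has dimension $1-16a^6/(70875\log2)+O(a^7)$. So small a deficit may explain why the histograms of \cite{BFG} suggested a density.

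The number denoted $\rho_a(0,0)$ in \cite{BFG} still makes sense as the limit of $\omega^n/x_n$, where $\omega=(1+a)/2$ and $x_n=g_0^n(1)$. Its conjectured growth is easily confirmed. With $k=a/(1+a)$ we have $x_{n+1}=\omega x_n(1-kx_n)$, that is, $\omega/x_{n+1}=1/x_n+k/(1-kx_n)$. Hence
\[
\lim_{n\to\infty}\frac{\omega^n}{x_n}=1+k\sum_{n\ge0}\frac{\omega^n}{1-kx_n}.
\]
Since $g_0$ increases with $a$, the $x_n$ tend to zero uniformly in $a$. As $a\to1$, the right-hand side is therefore asymptotic to $k/(1-\omega)$, and so to $1/(1-a)$.

\section{Conclusions}

Time-reversal symmetry does not ensure that a triangular map of the square has an invariant density. For maps of types A and B, a density exists exactly when the two systems of branches are conjugated to dual M\"obius systems, and it is then given by (\ref{rho}). Among the standard maps, this leaves the one-parameter family (\ref{tanh}) and its conjugates.

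The rigidity depends on the absolute continuity of the derivatives of the branches. With bounded variation alone, singular invariant measures can play the role of the curvature, and infinitely many parameters appear.

The cusp maps agree with the M\"obius family to second order in their parameter and depart from it at third order. Their natural measures are singular, with a contraction rate of sixth order, although the underlying maps of the interval all preserve the Lebesgue measure.

\section*{References}
\begin{thebibliography}{99}

\bibitem{LS} Liv\v{s}ic A N and Sinai Ya G 1972 On invariant measures compatible with the smooth structure for transitive U-systems \emph{Soviet Math. Dokl.} \textbf{13} 1656--1659

\bibitem{CR} Chazottes J-R and Redig F 2005 Testing the irreversibility of a Gibbsian process via hitting and return times, arXiv:math-ph/0503071

\bibitem{LM} Lopes A O and Mengue J K 2020 On information gain, Kullback--Leibler divergence, entropy production and the involution kernel, arXiv:2003.02030

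\bibitem{BFG} Basios V, Forti G L and Gilbert T 2008 Statistical properties of time-reversible triangular maps of the square, arXiv:0812.1648

\bibitem{NIT} Nakada H, Ito S and Tanaka S 1977 On the invariant measure for the transformations associated with some real continued-fractions \emph{Keio Engrg. Rep.} \textbf{30} 159--175

\bibitem{S06} Schweiger F 2006 Differentiable equivalence of fractional linear maps, arXiv:math/0608250

\bibitem{S26} Schweiger F 2026 Invariant measures for piecewise fractional linear maps, arXiv:2602.19744

\bibitem{AS} Arnoux P and Schmidt T A 2017 Natural extensions and Gauss measures for piecewise homographic continued fractions, arXiv:1709.05580

\bibitem{Av} Avez A 1968 Anosov diffeomorphisms, in \emph{Topological Dynamics} (New York: Benjamin) pp 17--51

\bibitem{Gh} Ghys \'E 1987 Flots d'Anosov dont les feuilletages stables sont diff\'erentiables \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{20} 251--270

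\bibitem{HK} Hurder S and Katok A 1990 Differentiability, rigidity and Godbillon--Vey classes for Anosov flows \emph{Publ. Math. IH\'ES} \textbf{72} 5--61

\bibitem{PR} Pinto A A and Rand D A 2005 Rigidity of hyperbolic sets on surfaces \emph{J. London Math. Soc.} \textbf{71} 481--502

\bibitem{SS} Sukeda I and Sei T 2024 Relative local dependence of bivariate copulas, arXiv:2407.16948

\bibitem{LY} Lasota A and Yorke J A 1973 On the existence of invariant measures for piecewise monotonic transformations \emph{Trans. Amer. Math. Soc.} \textbf{186} 481--488

\bibitem{Ca} Cawley E 1993 The Teichm\"uller space of an Anosov diffeomorphism of $T^2$ \emph{Invent. Math.} \textbf{112} 351--376

\bibitem{Bo} Bowen R 1975 \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms} (Lecture Notes in Mathematics 470) (Berlin: Springer)

\bibitem{HR} Hofbauer F and Raith P 1992 The Hausdorff dimension of an ergodic invariant measure for a piecewise monotonic map of the interval \emph{Canad. Math. Bull.} \textbf{35} 84--98

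\bibitem{GS} Gy\"orgyi G and Sz\'epfalusy P 1984 Fully developed chaotic 1-d maps \emph{Z. Phys. B} \textbf{55} 179--186

\bibitem{PP} Parry W and Pollicott M 1990 Zeta functions and the periodic orbit structure of hyperbolic dynamics \emph{Ast\'erisque} \textbf{187--188}

\end{thebibliography}

\end{document}
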